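\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\RedeclareSectionCommand[indent=0pt]{subparagraph}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\kk}{\texorpdfstring{$k$}{k}}

\title{The approximation threshold of $k$-anonymity via weak lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-anonymity problem asks for the smallest number of entries that have to be suppressed in a table so that every row becomes identical to at least $k-1$ others. For fixed $k$, the best known approximation ratio is about $2\ln k$, and the known hardness factor is barely above $1$.

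We show that the threshold is $\ln k$. First we give a deterministic $(1+o(1))\ln k$-approximation that runs in polynomial time for every fixed $k$. It computes overlapping clusters, in the spirit of clustering with weak lower bounds, and then makes them disjoint at a loss of only a lower order term.

Then we prove that for every $\epsilon>0$ and every sufficiently large fixed $k$, it is NP-hard to achieve the ratio $(1-\epsilon)\ln k$. This holds even for binary tables with $n$ rows and $O(\log n)$ columns.
\end{abstract}

\section{Introduction}

This paper is about the approximability of $k$-anonymity. Suppose that a hospital wants to release a table with one row per patient. Removing the names is not enough, because a combination of harmless attributes can identify a person. Samarati~\cite{Sam01} and Sweeney~\cite{Swe02} proposed to blank out entries until every row looks the same as at least $k-1$ others. This amounts to partitioning the rows into groups of size at least $k$ and suppressing, in each group, all columns in which its rows disagree. The goal is to suppress as few entries as possible. How close to the optimum can a polynomial-time algorithm get for a given $k$?

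Meyerson and Williams~\cite{MW04} started the study of this question. They prove NP-hardness, give an $O(k\log k)$-approximation for fixed $k$, and leave open whether the ratio can be made independent of $k$. Aggarwal et al.~\cite{AFK05} improve the ratio to $O(k)$. For fixed $k$, Park and Shim~\cite{PS07} and Gionis and Tassa~\cite{GT09} reach $2\ln k+O(1)$. On the other side, the problem is APX-hard~\cite{BDD07}. Chakaravarthy, Pandit and Sabharwal~\cite{CPS10} ask for a hardness factor above $6238/6237$, and whether $O(\log k)$ can be improved for tables with $O(\log n)$ columns.

The logarithmic algorithms go through set cover, which suggests $\ln k$ as the answer. There are two obstacles.
\begin{enumerate}
\item A cover is not a partition. If two clusters of $k$ rows share a row and we merge them, then $2k-1$ rows pay for the suppressed columns of both. This is where the factor $2$ comes from.
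\item A reduction from set cover cannot prescribe which sets are available. Any $k$ rows form a feasible group, and the costs obey a triangle inequality. The table has to make the intended sets cheap without making any unintended group cheap.
\end{enumerate}

Our starting point is the work of Arutyunova and Schmidt~\cite{AS21} on $k$-median and $k$-means. They introduce \emph{weak lower bounds}, where a point may belong to several clusters and pays for each. They then remove surplus assignments in one ordered pass, so that each original cost term is charged a bounded number of times. We apply this plan to tables. Almost all of the cost of our weak solution lies in clusters that are charged exactly once, and all repeated charges go to a cheap skeleton. The results are as follows.
\begin{itemize}
\item There is a deterministic algorithm for $k$-anonymity with ratio $\ln k+O(\ln k/\ln\ln k)$ that runs in polynomial time for every fixed $k$ (Corollary~\ref{cor:alg}). It also works for generalization hierarchies.
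\item For every $\epsilon>0$ and every sufficiently large fixed $k$, the ratio $(1-\epsilon)\ln k$ is NP-hard to achieve (Theorem~\ref{thm:hard}). In particular, no ratio independent of $k$ is possible unless $\mathrm P=\mathrm{NP}$.
\item The hardness holds for binary tables with $O(\log n)$ columns, where the hidden constant depends on $k$. So the logarithmic ratio cannot be improved in this case either.
\end{itemize}
Both bounds are asymptotic in $k$. If $k$ is part of the input, the hardness result still applies, but the algorithm is no longer polynomial.

\subparagraph*{Techniques}
The algorithm rounds a linear program, using the filtering of Lin and Vitter~\cite{LV92}. The new ingredient is a dichotomy. If a cluster extends cheaply to $2k$ rows, then there are enough spare rows nearby to keep all expensive groups at size exactly $k$. The other clusters fall into disjoint families of pairwise intersecting sets, and on these families the rounding loses only $o(\ln k)$.

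The reduction starts from the set system of Feige~\cite{Fei98}, built on $3$-coloring as in the work of Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS02}. The main step is to realize this system by a table. We take a large Cartesian power and use a sparse family of axis-parallel lines as rows. The columns are chosen such that lines through a common point are cheap together. The entropy argument behind Shearer's lemma~\cite{CGFS86} shows that this is essentially the only way to save. To prove that the sparse family is still hard to cover we use a transference argument, following ideas of Green and Tao~\cite{GrT08} and Conlon and Gowers~\cite{CG16}.

\subparagraph*{Related work}
Overlapping groups already appear in the algorithms of~\cite{MW04,PS07,GT09}, which turn a cover into a partition at a constant factor loss. Like ours, these algorithms need time $n^{O(k)}$ in general. The $O(k)$-approximation of~\cite{AFK05} is polynomial for all $k$. Blocki and Williams~\cite{BW10} solve the case $k=2$ in polynomial time. APX-hardness holds for binary tables~\cite{BDD07} and for tables with a constant number of columns~\cite{BDD07,BW10,CPS10}. For set cover with sets of size at most $k$, Trevisan~\cite{Tre01} derives the threshold $\ln k$ from Feige's reduction.

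\section{Preliminaries}

A table has a set $V$ of $n\ge k$ rows and $m$ columns. Rows with equal entries count as different elements of $V$. The \emph{width} $w(S)$ of $S\subseteq V$ is the number of columns that are not constant on $S$. It satisfies
\begin{equation}\label{eq:width}
w(S)\le w(S')\ \text{ if } S\subseteq S',\qquad
w(S\cup S')\le w(S)+w(S')\ \text{ if } S\cap S'\ne\emptyset .
\end{equation}
For a family $\cA$ of sets we write $w(\cA)=\sum_{A\in\cA}w(A)$.

A solution to \emph{$k$-anonymity} is a partition of $V$ into \emph{groups} of size at least $k$. Its cost is $\sum_G|G|\,w(G)$, and $\OPT$ is the minimum cost. Splitting a group does not increase the cost. So we may assume that all groups belong to
\[
\cS=\{S\subseteq V\mid k\le |S|\le 2k-1\}.
\]
A solution with \emph{weak lower bounds} is a family of possibly overlapping sets of size at least $k$ that covers $V$.

The algorithm only uses \eqref{eq:width}. It therefore also applies to \emph{generalization hierarchies}. Here the values of each column are the leaves of a tree, the nodes have non-negative costs that do not decrease towards the root, and $w(S)$ adds up the costs of the lowest common ancestors of the entries of $S$. For intersecting sets these ancestors are comparable, which gives \eqref{eq:width}.

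We assume throughout that $k$ is sufficiently large. We use the inequalities of Markov, Chernoff and Hoeffding and the method of conditional expectations. The symbol $\avg$ denotes a uniform average.

\section{\kk-anonymity with weak lower bounds}

We work with weak solutions that have some extra structure.

\begin{definition}
An \emph{anchored solution} consists of a family $\cA$ of \emph{anchors}, a family $\cL\subseteq\cS$ of \emph{leaves} and \emph{budgets} $b\colon V\to\mathbb R_{\ge0}$ with the following properties.
\begin{enumerate}
\item Every anchor has between $k$ and $2k$ rows. It is \emph{large} if it has exactly $2k$ rows.
\item Every leaf $S$ comes with a large anchor $A_S$ that intersects $S$.
\item Every row $v$ is of one of two kinds. An \emph{anchor row} comes with an anchor $A(v)\ni v$. A \emph{leaf row} comes with a leaf $S(v)\ni v$, and we set $A(v)=A_{S(v)}$.
\item We have $w(A(v))\le b(v)$ for all rows, and $w(S(v))\le b(v)$ for all leaf rows.
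\end{enumerate}
\end{definition}

\subparagraph*{Computing a solution}
Call $S\in\cS$ \emph{rich} if it has a superset $S^+$ of exactly $2k$ rows with $w(S^+)\le3w(S)$, and \emph{poor} otherwise.

\begin{lemma}\label{lem:islands}
On the poor sets, having a common row is an equivalence relation.
\end{lemma}
\begin{proof}
Let $S_1,S_2,S_3$ be poor, and suppose that $S_2$ intersects $S_1$ and $S_3$ while $S_1\cap S_3=\emptyset$. Let $S$ be the widest of the three. Their union has at least $2k$ rows, and its width is at most $3w(S)$ by \eqref{eq:width}. We can thus extend $S$ to $2k$ rows inside the union. So $S$ is rich, a contradiction.
\end{proof}

We call the equivalence classes \emph{islands}. A partition uses at most one set from each island. Hence the following program has an optimal value $\LP\le\OPT$:
\[
\min\sum_{S\in\cS}|S|\,w(S)\,x_S\quad\text{s.t.}\quad
\sum_{S\ni v}x_S=1\ \ (v\in V),\quad
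\sum_{S\in\mathcal I}x_S\le1\ \ (\mathcal I\text{ an island}),\quad x\ge0 .
\]
It can be set up and solved in time $n^{O(k)}\mathrm{poly}(m)$.

\begin{lemma}\label{lem:weak}
In time $n^{O(k)}\mathrm{poly}(m)$ we can compute an anchored solution with
\[
k\,w(\cL)\le\big(\ln k+O(\sqrt{\ln k})\big)\LP
\quad\text{and}\quad
k\,w(\cA)+b(V)=O\Big(\frac{\ln k}{\ln\ln k}\Big)\LP .
\]
\end{lemma}
\begin{proof}
Let $x$ be optimal and $c_v=\sum_{S\ni v}x_Sw(S)$. Then $\sum_vc_v=\LP$ and $\sum_Sx_Sw(S)\le\LP/k$. For every row $v$ fix a set $D_v\in\cS$ with $v\in D_v$ and $w(D_v)\le c_v$. Let $\delta=1/\lceil\sqrt{\ln k}\rceil$ and $b(v)=3c_v/\delta$, so $b(V)=3\LP/\delta$.

A set $S$ is \emph{affordable} for $v$ if $v\in S$ and $w(S)\le c_v/\delta$. By Markov's inequality, these sets have $x$-mass at least $1-\delta$. Call $v$ \emph{outer} if its affordable rich sets have mass at least $\delta$, and \emph{inner} otherwise. There are three rounds.

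\textbf{Round 1:} Let $j=\lceil\ln k/\ln\frac1{2\delta}\rceil$. We make $j$ independent draws from every island. A draw returns the set $S$ of the island with probability $x_S$, and nothing with the remaining probability. The affordable poor sets of an inner row $v$ have mass at least $1-2\delta$, and they lie in one island. So the probability that none of them is drawn is at most $(2\delta)^j\le1/k$. In that case we add $D_v$. All sets of this round become anchors, and the inner rows become anchor rows. The expected total width is at most $(j+1)\LP/k$.

\textbf{Round 2:} Let $\lambda=\lceil\ln k/(1-\delta)\rceil$. Pick every $S\in\cS$ independently with probability $\min\{1,\lambda x_S\}$. An outer row $v$ has no affordable picked set with probability at most $e^{-\lambda(1-\delta)}\le1/k$, and then we also pick $D_v$. The expected total width is at most $(\lambda+1)\LP/k$. Assign each outer row to a picked set that is affordable for it, and discard the sets without assigned rows. For each remaining set $S$, let $v_S$ be an assigned row with the smallest value $c_v$.

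\textbf{Round 3:} Let $\lambda'=\lceil\frac1\delta\ln\frac1\delta\rceil$. Select every rich set $Y$ independently with probability $\min\{1,\lambda'x_Y\}$ and make $Y^+$ an anchor. Consider a set $S$ that remains from Round~2. If a selected $Y$ is affordable for $v_S$, then $S$ becomes a leaf with $A_S=Y^+$, and its assigned rows become leaf rows. Each of these rows $v$ satisfies $w(Y^+)\le3c_{v_S}/\delta\le b(v)$. Otherwise $S$ becomes an anchor and its assigned rows become anchor rows. Since $v_S$ is outer, this has probability at most $e^{-\lambda'\delta}\le\delta$. The anchors of this round have expected total width at most $(3\lambda'+\delta(\lambda+1))\LP/k$.

In each round, the conditional expectation of the total width given some of the choices is an explicit sum of products. So we can fix the choices one by one without exceeding the stated bounds. The lemma follows because $\lambda=\ln k+O(\sqrt{\ln k})$, while $j$, $\lambda'$, $\delta\lambda$ and $1/\delta$ are all $O(\ln k/\ln\ln k)$.
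\end{proof}

\subsection{Reducing the number of clusters per row to one}

The point of the next theorem is the coefficient of $w(\cL)$.

\begin{theorem}\label{thm:convert}
Given an anchored solution, we can compute in polynomial time a solution to $k$-anonymity of cost at most $k\,w(\cL)+36k\,w(\cA)+40\,b(V)$.
\end{theorem}

\subparagraph*{Reassignment process.}
We first reserve disjoint sets of exactly $k$ rows, called \emph{cores}. Go through the anchors in order of non-decreasing width. While the current anchor $A$ has at least $k$ rows outside all cores, turn $k$ of them into a new core. Afterwards fewer than $k$ rows of $A$ lie outside the cores. So $A$ intersects a core $C_A$, and if $A$ is large it intersects a second core $C'_A$. Both have width at most $w(A)$. An anchor creates at most two cores, so the cores have total width at most $2w(\cA)$.

Next we go through the large anchors in the same order. If $C_A$ and $C'_A$ are both unpaired, their union becomes a \emph{pair}. By \eqref{eq:width} its width is at most $3w(A)$. Whether or not this happens, $A$ now intersects a pair $X_A$ of width at most $3w(A)$. The pairs have total width at most $3w(\cA)$.

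Every core and every pair $X$ gets a list $L_X$. Each row $v$ outside the cores goes to one list: to that of $C_{A(v)}$ if $v$ is an anchor row, and to that of $X_{A(v)}$ if $v$ is a leaf row. Inside a list, rows with the same anchor are consecutive, and among these, rows with the same leaf are consecutive.

Now we cut the lists into \emph{chunks}. A non-empty list with at most $k$ rows is a single chunk. A longer list is read cyclically from some starting position and cut after every $k$ rows. We choose the starting position that minimizes the total budget of the first rows of the chunks. Each list has at most one \emph{short} chunk, meaning one with fewer than $k$ rows. The groups are the following.
\begin{enumerate}
\item Every chunk with $k$ rows.
\item Every short chunk of a pair $X$, filled up to exactly $k$ rows with rows of $X$.
\item For every pair, its remaining rows together with the short chunks of its two cores.
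\item Every unpaired core together with its short chunk.
\end{enumerate}
A pair has $2k$ rows and gives away fewer than $k$. So this is a partition into groups of between $k$ and $4k$ rows.

\begin{lemma}\label{lem:chunks}
Let $\cA_X$ and $\cL_X$ be the families of anchors $A(v)$ and leaves $S(v)$ of the rows $v\in L_X$. The chunks $Q$ of $L_X$ satisfy
\[
\sum_Qw(Q\cup X)\le w(X)+w(\cA_X)+w(\cL_X)+\frac{10}k\,b(L_X).
\]
\end{lemma}
\begin{proof}
Every anchor in $\cA_X$ intersects $X$, and every leaf intersects its anchor. By \eqref{eq:width}, $w(Q\cup X)$ is at most $w(X)$ plus the widths of the anchors and leaves of the rows in $Q$. This settles the case $|L_X|\le k$.

Otherwise, the rows of an anchor or leaf form an arc of the cyclic list. The number of chunks that meet an arc is at most one more than the number of chunks that start in it. So we pay for $X$, each anchor and each leaf once, and charge all further payments to first rows of chunks. A first row $v$ is charged at most $w(X)+w(A(v))+w(S(v))\le5b(v)$, where the last term is absent for anchor rows. For a random starting position, a given row is a first row with probability $\lceil|L_X|/k\rceil/|L_X|\le2/k$. For the best position the first rows therefore have total budget at most $2b(L_X)/k$.
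\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
A leaf occurs in at most one list, which is the list of a pair. An anchor occurs in at most one list of a pair and one list of a core. Let $b_1$ and $b_2$ be the total budgets of the leaf rows and the anchor rows.

A chunk $Q$ of a pair $X$ gives a group of exactly $k$ rows inside $Q\cup X$. By Lemma~\ref{lem:chunks}, these groups together cost at most $k\,w(\cL)+4k\,w(\cA)+10b_1$.

Over all chunks $Q$ of cores $C$, the terms $w(Q\cup C)$ add up to at most $3w(\cA)+10b_2/k$. By \eqref{eq:width}, the total width of the remaining groups is at most this sum plus the widths of all cores and pairs. That is at most $8w(\cA)+10b_2/k$. These groups have at most $4k$ rows, so they cost at most $32k\,w(\cA)+40b_2$.
\end{proof}

Applying Theorem~\ref{thm:convert} to the solution from Lemma~\ref{lem:weak} gives the upper bound.

\begin{corollary}\label{cor:alg}
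There is a deterministic $(\ln k+O(\ln k/\ln\ln k))$-approximation algorithm for $k$-anonymity with running time $n^{O(k)}\mathrm{poly}(m)$.
\end{corollary}

\section{Reducing set cover to \kk-anonymity}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ there is a $k_0$ such that for every fixed $k\ge k_0$ it is NP-hard to approximate $k$-anonymity within $(1-\epsilon)\ln k$. This holds for binary tables with $O_{k}(\log n)$ columns.
\end{theorem}

It suffices to prove a gap of $(1-O(\epsilon))\ln k$ for $\epsilon=1/\ell$, where $\ell\ge20$ is an integer. From now on $k$ is a constant that is large in terms of $\epsilon$, and $\polylog k$ stands for $(\ln k)^{O(1)}$ with an exponent that depends only on $\epsilon$. Set
\[
g=(1-3\epsilon)\ln k,\qquad \beta=(1-\epsilon)^{\ell g},\qquad K=(1+\epsilon)k .
\]
Note that $k^{-1+2\epsilon}\le e^{-g/(1-\epsilon)}\le\beta\le e^{-g}$.

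We use set cover in its hitting set form. The following lemma combines known constructions and is proved in Appendix~\ref{app:base}.

\begin{lemma}\label{lem:base}
There are integers $R,D\le\polylog k$ and a polynomial-time reduction from an NP-hard problem with the following output. There is a set $\Theta$ and a set $\cT$ of \emph{tests}. A test $t$ has a \emph{scope} $\Theta_t\subseteq\Theta$ of size $\ell R$ and a family $E_t$ of $R$-element subsets of $\Theta_t$, called \emph{edges}. Every element of $\Theta$ lies in the scopes of exactly $D$ tests. The size of $E_t$ depends only on $k$ and $\epsilon$, and every element of $\Theta_t$ lies in a $1/\ell$ fraction of $E_t$. Moreover:
\begin{enumerate}
\item For a yes-instance there is a map $\sigma\colon\Theta\to\mathbb Z_R$ that is bijective on every edge.
\item For a no-instance, every $X\subseteq\Theta$ satisfies
\begin{equation}\label{eq:base}
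\Pr_{t\in\cT,\ e\in E_t}[e\cap X=\emptyset]\ \ge\ \beta\Big(1-\epsilon-\frac Rg\cdot\frac{|X|}{|\Theta|}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\subparagraph*{Choosing the rows}
Let $T$ be a large constant. The elements of $Z=\Theta^T$ are \emph{points}. A \emph{candidate} consists of a \emph{direction} $j\in[T]$, values in $\Theta$ for all other coordinates, a test $t$ and an edge $e\in E_t$. The $\ell R$ points that have these values and whose $j$-th coordinate is in $\Theta_t$ \emph{lie on} the candidate. It \emph{marks} those $R$ of them whose $j$-th coordinate is in $e$. At most one point lies on two given candidates with different directions.

The rows of our table are a set $V$ of candidates. A row $v$ is \emph{thin} if it marks a point that is marked by fewer than $k$ rows. It is \emph{spoiled} if some point $z$ lies on $v$ and on another row $v'$, where $v'$ has the same direction as $v$ or $z$ is not marked by $v$. A row that is not spoiled is \emph{clean}. Thus, if a point lies on several clean rows, then all of them mark it and their directions are distinct.

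The next lemma is proved in Appendix~\ref{app:rows}.

\begin{lemma}\label{lem:rows}
For a suitable constant $T$ we can compute in polynomial time a set $V$ of candidates and a number $N\ge k^3$ with $|Z|=O(N)$ such that the following holds.
\begin{enumerate}
\item\label{rows:size} We have $(1-\epsilon)N\le|V|\le(1+\epsilon)N$.
\item\label{rows:clean} At most $N/k^2$ rows are thin or spoiled.
\item\label{rows:sound} For a no-instance and every $X\subseteq Z$ with $|X|\le(1-4\epsilon)gN/K$, at least $k^{-1+\epsilon}N$ rows mark no point of $X$.
\end{enumerate}
\end{lemma}

\subparagraph*{Choosing the features}
Let $\rho=1/\lceil\ell R\ln^2k\rceil$ and $H=\lceil(D/\rho)\ln\ell\rceil$. Both $1/\rho$ and $H$ are at most $\polylog k$, and
\begin{equation}\label{eq:rho}
\ell R\cdot\rho\ln(2k\ell R)\le\epsilon,\qquad(1-\rho/D)^H\le\epsilon .
\end{equation}
A \emph{feature} is a string $f\in(\Theta\cup\cT)^T$. Let $I(f)=\{j\mid f_j\in\cT\}$. The \emph{weight} of $f$ is $(\rho/D)^{|I(f)|}(1-\rho)^{T-|I(f)|}$.

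The \emph{block} $B(z)$ of a point $z$ consists of all features $f$ such that each $f_j$ is either $z_j$ or a test whose scope contains $z_j$. The weights form a probability distribution on $B(z)$. Under it the coordinates are independent, and each is replaced by a random one of its $D$ tests with probability $\rho$.

A row $v$ with direction $j$ and test $t$ gets the feature set $B(v)=\{f\in B(z)\mid f_j=t\}$, where $z$ is any point on $v$. This does not depend on the choice of $z$, and the weight of $B(v)$ is $\rho/D\le\epsilon$. For $G\subseteq V$, let $\omega(G)$ be the weight of $\bigcup_{v\in G}B(v)$. We first prove the gap with $\omega$ in place of $w$, and turn features into columns at the end.

\subsection{Bounding the weight of a group}

Let $Y\subseteq Z$ be linearly ordered and $I\subseteq[T]$. A point $y\in Y$ is \emph{$I$-minimal} if no earlier point of $Y$ agrees with $y$ outside $I$. Such a point is also $I'$-minimal for every $I'\subseteq I$.

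\begin{lemma}\label{lem:erase}
Let $y$ be a random point of $Y$, and order $Y$ by non-increasing probability. Independently of $y$, let $I$ contain each coordinate independently with probability $\rho$. Then $y$ is $I$-minimal with probability at least $1-\rho\ln|Y|$.
\end{lemma}
\begin{proof}
Let $\mathbf H$ denote entropy to base $e$, and first fix $I$. Given the coordinates $y_{\bar I}$ outside $I$, the $I$-minimal point is a most likely value of $y$. A distribution with entropy $h$ has a value of probability at least $e^{-h}\ge1-h$. So the failure probability is at most
\[
\mathbf H(y\mid y_{\bar I})\le\sum_{j\in I}\mathbf H(y_j\mid y_1,\dots,y_{j-1}).
\]
The expectation of the right side over $I$ is $\rho\,\mathbf H(y)\le\rho\ln|Y|$.
\end{proof}

Fix a group $G$ with fewer than $2k$ rows. A point is \emph{heavy} for $G$ if it lies on at least $H$ clean rows of $G$. A row of $G$ is \emph{light} if it is clean and no heavy point lies on it. The next two lemmas show that a group pays almost a full block for every heavy point, and a $1/\polylog k$ fraction of a block for every light row.

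\begin{lemma}\label{lem:heavy}
The number of heavy points is at most $\omega(G)/(1-2\epsilon)$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of heavy points. We may assume that it is not empty, and we have $|Y|\le2k\ell R$. Pick $y\in Y$ uniformly and $f\in B(y)$ according to the weights. By Lemma~\ref{lem:erase} and \eqref{eq:rho}, $y$ is $I(f)$-minimal with probability at least $1-\epsilon$.

The point $y$ lies on $H$ rows of $G$ with distinct directions. Each of them has the feature $f$ with probability $\rho/D$, independently of the others. So some row of $G$ has $f$ with probability at least $1-\epsilon$.

The pairs $(y,f)$ with both properties thus have total weight at least $(1-2\epsilon)|Y|$. All points whose block contains $f$ agree outside $I(f)$, so at most one of them is $I(f)$-minimal. Hence no feature is counted twice.
\end{proof}

\begin{lemma}\label{lem:light}
The number of light rows is at most $(2\ell RHD/\rho)\,\omega(G)$.
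\end{lemma}
\begin{proof}
Let $G'\neq\emptyset$ be the set of light rows and $Y$ the set of points on them. Consider a uniform point on a uniform row of $G'$, and order $Y$ by non-increasing probability under this distribution. For $v\in G'$ with direction $j$ and $f\in B(v)$, say that $v$ \emph{claims} $f$ if all points on $v$ are $(I(f)\setminus\{j\})$-minimal.

Pick $v\in G'$ uniformly and $f\in B(v)$ proportionally to the weights. Then $I(f)\setminus\{j\}$ is distributed as $I\setminus\{j\}$, with $I$ as in Lemma~\ref{lem:erase}. The expected number of points on $v$ that are not $I$-minimal is at most $\ell R\rho\ln|Y|\le\epsilon\le1/2$. So the pairs $(v,f)$ in which $v$ claims $f$ have total weight at least $|G'|\rho/(2D)$.

We show that two rows $v,v'$ that claim the same feature $f$ have a common point. Let $j,j'$ be their directions, so their tests are $f_j$ and $f_{j'}$. There are points $y$ on $v$ and $y'$ on $v'$ that agree in the coordinates $j$ and $j'$. For $j=j'$ this holds since the tests are equal. For $j\ne j'$ it holds since the $j$-th coordinate of $v'$ is in the scope of $f_j$, and the $j'$-th coordinate of $v$ is in the scope of $f_{j'}$. Both points agree with $f$ outside $I(f)$. So they agree with each other outside $I(f)\setminus\{j,j'\}$. Both are minimal for this set, which forces $y=y'$.

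Every point of $Y$ lies on fewer than $H$ light rows. Thus a feature is claimed by at most $\ell RH$ rows, and $\omega(G)\ge|G'|\rho/(2D\ell RH)$.
\end{proof}

\subsection{The gap}

Let $\OPT_\omega$ be the minimum of $\sum_G|G|\,\omega(G)$ over all partitions of $V$ into groups of size between $k$ and $2k-1$.

\begin{lemma}\label{lem:gap}
For a yes-instance $\OPT_\omega\le(1+2\epsilon)N$. For a no-instance $\OPT_\omega\ge(1-8\epsilon)gN$.
\end{lemma}
\begin{proof}
\textbf{Yes-instance:} Every row marks exactly one point $z$ with $\sum_j\sigma(z_j)=0$ in $\mathbb Z_R$. We classify the rows by this point. All features of a class lie in $B(z)$. So a class with at least $k$ rows splits into admissible groups with $\omega\le1$. The smaller classes consist of thin rows, of which there are at most $N/k^2$. We pool them with one of the groups and split the pool into admissible groups, each with $\omega\le2k$. The total cost is at most $|V|+(N/k^2+2k)\cdot2k\le(1+2\epsilon)N$.

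\textbf{No-instance:} Suppose that a partition costs less than $(1-8\epsilon)gN$. Then $\sum_G\omega(G)\le(1-8\epsilon)gN/k$. Let $X$ be the set of points that are heavy for some group. By Lemma~\ref{lem:heavy},
\[
|X|\le\frac{(1-8\epsilon)(1+\epsilon)}{1-2\epsilon}\cdot\frac{gN}K\le(1-4\epsilon)\frac{gN}K .
\]
On a clean row that is not light there lies a heavy point of its group. The row marks this point because $H\ge2$. So every row that marks no point of $X$ is spoiled or light. By Lemma~\ref{lem:light}, there are at most $N/k^2+(N/k)\polylog k$ such rows. For large $k$ this contradicts Property~\ref{rows:sound} of Lemma~\ref{lem:rows}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\Gamma=(D/\rho)^T$. Replace each feature of weight $a$ by $\Gamma a$ copies, which is an integer. There are $O(|Z|)=O(n)$ copies, where $n=|V|$. Choose $L=O(\log n)$ such that their number is at most $2^L$.

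Let $\eta=\epsilon/(2k\Gamma)$ and $q=\lceil4^{1/\eta}\rceil$. We give every copy a word in $[q]^L$ such that any two words agree in at most $\eta L$ positions. A chosen word rules out at most a fraction $2^Lq^{-\eta L}\le2^{-L}$ of all words, so the greedy Gilbert--Varshamov procedure finds enough words in polynomial time.

The table has a column for every $(i,a)\in[L]\times[q]$. Row $v$ has a $1$ in this column if a copy of a feature in $B(v)$ has the letter $a$ in position $i$, and a $0$ otherwise. A group $G$ with fewer than $2k$ rows has $x=\Gamma\omega(G)\le2k\Gamma$ copies. The number of columns in which it has a $1$ is at most $Lx$ and at least $Lx-\eta Lx^2\ge(1-\epsilon)Lx$. A single row has at most $\epsilon\Gamma L$ ones, so at most this many columns are constantly $1$ on $G$. Therefore
\[
(1-\epsilon)\,\omega(G)-\epsilon\ \le\ \frac{w(G)}{\Gamma L}\ \le\ \omega(G).
\]
By Lemma~\ref{lem:gap}, $\OPT/(\Gamma LN)$ is at most $1+2\epsilon$ for a yes-instance, and at least $(1-\epsilon)(1-8\epsilon)g-2\epsilon$ for a no-instance. The quotient is $(1-O(\epsilon))\ln k$.
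\end{proof}

\begin{corollary}
If $\mathrm P\ne\mathrm{NP}$, the infimum of the ratios achievable in polynomial time for $k$-anonymity with fixed $k$ is $(1\pm o(1))\ln k$ as $k\to\infty$.
\end{corollary}

\appendix

\section{Constructing the set system}\label{app:base}

We use two published results.
\begin{itemize}
\item There is an $\epsilon_0>0$ such that it is NP-hard to distinguish $3$-colorable $5$-regular graphs from $5$-regular graphs in which every $3$-coloring leaves at least an $\epsilon_0$ fraction of the edges monochromatic~\cite{FHKS02}.
\item If a two-prover one-round game has value at most $1-\epsilon_1$, then its $r$-fold parallel repetition has value at most $2^{-c_0r}$, where $c_0>0$ depends only on $\epsilon_1>0$ and the number of possible answers~\cite{Raz98}.
\end{itemize}
The tests below are those of Feige~\cite{Fei98}, in a form close to that of Moshkovitz~\cite{Mos15}. Permuting the colors to obtain many solutions is an idea of~\cite{FHKS02}.

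\begin{proof}[Proof of Lemma~\ref{lem:base}]
Given a $5$-regular graph, let $U$ be the set of $r$-tuples of its edges and $W$ the set of $r$-tuples of its vertices. Call $u\in U$ and $x\in W$ neighbors if $x_i$ is an endpoint of $u_i$ for all $i$. Every $u$ has $2^r$ neighbors and every $x$ has $5^r$.

A \emph{label} of $u$ gives two distinct colors to the endpoints of each $u_i$, separately for each $i$. There are $R=6^r$ labels. A label $a$ of $u$ restricts to a vector $\pi_{ux}(a)\in[3]^r$ at each neighbor $x$, and every vector has $2^r$ preimages. Suppose that every $u$ gets a label and every $x$ gets a vector. For a no-instance and $r=1$, at most a fraction $1-\epsilon_0/2$ of the neighboring pairs is consistent. For general $r$ the fraction is thus at most $2^{-c_0r}$. Choose $r=O(\ln\ln k)$ with $5^r\ge\ell$ and $2^{-c_0r}\ell^2(\ell g)^2\le\epsilon$.

Let $\Theta$ consist of all pairs $(u,a)$ where $a$ is a label of $u$. A test is a tuple $t=(x,u^1,\dots,u^\ell)$, where the $u^i$ are distinct neighbors of $x\in W$. Its scope consists of all pairs $(u^i,a)$. It has one edge for each function $h\colon[3]^r\to[\ell]$, namely
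\[
e_h=\{(u^i,a)\mid i\in[\ell],\ h(\pi_{u^ix}(a))=i\}.
\]
Each edge has $3^r2^r=R$ elements, and each element of the scope lies in a $1/\ell$ fraction of the edges. Every $u$ occurs in the same number $D\le\ell\,10^{r\ell}$ of tests.

\textbf{Yes-instance:} Fix a proper coloring. For $\tau\in S_3^r$, label every $u$ by using, in coordinate $i$, the coloring permuted by $\tau_i$. Since $S_3$ acts simply transitively on the ordered pairs of distinct colors, these $R$ labelings partition $\Theta$. Under each of them, the labels of all neighbors of $x$ restrict to the same vector $y$. The edge $e_h$ contains exactly one pair of this labeling, the one at $u^{h(y)}$. Numbering the labelings by $\mathbb Z_R$ gives $\sigma$.

\textbf{No-instance:} Let $X\subseteq\Theta$ and $X_u=\{a\mid(u,a)\in X\}$. Say that two neighbors $u,u'$ of $x$ \emph{agree} if $|X_u|,|X_{u'}|\le\ell g$ and $\pi_{ux}(X_u)\cap\pi_{u'x}(X_{u'})\ne\emptyset$.

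Give each $u$ a random label from $X_u$. Independently, give each $x$ the restriction of a random label from $X_{u'}$, for a random neighbor $u'$. Use arbitrary values when a set is empty. The bound on consistent pairs shows that two independent random neighbors of a random $x$ agree with probability at most $2^{-c_0r}(\ell g)^2$. Conditioning on the neighbors being distinct at most doubles this. So a random test contains an agreeing pair with probability at most $\epsilon$.

The expectation of $\sum_i|X_{u^i}|$ is $\ell R|X|/|\Theta|$. By Markov's inequality, with probability at least $1-\epsilon-R|X|/(g|\Theta|)$ this sum is at most $\ell g$ and no pair agrees. For such a test the sets $\pi_{u^ix}(X_{u^i})$ are disjoint and have at most $\ell g$ elements in total. The edge $e_h$ avoids $X$ if $h$ avoids one value on each of these elements. This has probability at least $(1-1/\ell)^{\ell g}=\beta$.
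\end{proof}

\section{Selecting a sparse set of rows}\label{app:rows}

This appendix proves Lemma~\ref{lem:rows}.

\subparagraph*{Sampling process.}
Let $\xi=k^{-2}$ and $p=\xi/(100\ell^2RK)$. Every point is marked by $M=TD|E_t|/\ell$ candidates. Let $s=K/(Mp^{R-1})$. The constant $T$ is chosen last, and $o(1)$ denotes a term that tends to $0$ as $T\to\infty$, uniformly over all instances. In particular $s=O(1/T)$.

Independently, every point is \emph{alive} with probability $p$ and every candidate is \emph{kept} with probability $s$. Let $P$ be the set of alive points. A candidate is a row if it is kept and all points that it marks are alive. There are $|Z|M/R$ candidates, so the expected number of rows is
\[
N=pK|Z|/R .
\]
For large $T$ this is at least $k^3$.

For a function $\phi\ge0$ on $Z$, let $\Psi(\phi)$ be the average, over all candidates, of the product of $\phi$ on the marked points. Let $\nu=\mathbf 1_P/p$, and $\phi_X=\mathbf 1_{P\setminus X}/p$ for $X\subseteq Z$. Given $P$, the expected number of rows that mark no point of $X$ is $N\Psi(\phi_X)$.

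To make the construction deterministic, we state all requirements locally. A \emph{cell} is a tuple $\kappa=(t_1,\dots,t_T)$ of tests, and $Z_\kappa=\Theta_{t_1}\times\dots\times\Theta_{t_T}$. A candidate with direction $j$ \emph{belongs} to $\kappa$ if its test is $t_j$ and its points are in $Z_\kappa$. Every point is in $D^T$ cells and every candidate belongs to $D^{T-1}$ cells. Define $\Psi_\kappa$ like $\Psi$, using only the candidates of $\kappa$. Then $\Psi=\avg_\kappa\Psi_\kappa$. The expected number of rows of a cell is $N_\kappa=pK|Z_\kappa|/(DR)$, and $\sum_\kappa N_\kappa=D^{T-1}N$.

Let $Q=D\ell R$. Greedily choose $\chi\colon\Theta\to\mathbb Z_Q$ that is injective on every scope. Split $Z$ into $Q$ \emph{classes} according to $\sum_j\chi(z_j)$. The points on a candidate are then in distinct classes.

Finally let $c=\beta R/g\le1$. For $z\in Z_\kappa$ set
\[
F^\phi_\kappa(z)=R\cdot\avg_{v}\prod_{z'}\phi(z')\ -\ c ,
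\]
where $v$ ranges over the candidates of $\kappa$ that mark $z$, and $z'$ over the other points marked by $v$. Let $F^\phi(z)$ be the average of $F^\phi_\kappa(z)$ over the cells that contain $z$. We write $F^-=\max\{0,-F\}$. For these functions, $F^-$ takes values in $[0,1]$.

Choose $\gamma\in(0,1/6)$ with $3\gamma\ln\frac e{3\gamma}\le(\xi p/Q)^2$. A function $\psi\colon Z_\kappa\to\{0,1/(\gamma p)\}$ is \emph{sparse} if it has at most $3\gamma|Z_\kappa|$ non-zero values. A cell $\kappa$ is \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] For every class $C$ and every sparse $\psi$,
\[
\avg_{z\in Z_\kappa}\mathbf 1_C(z)\,(\nu(z)-1)\,F^\psi_\kappa(z)^-\le\xi/Q .
\]
\item[(G2)] For every $X\subseteq Z$, at least $N_\kappa\big(\Psi_\kappa(\phi_X)/2-8DR/K\big)$ rows of $\kappa$ mark no point of $X$.
\end{itemize}

\begin{lemma}\label{lem:good}
Every cell is good with probability $1-o(1)$.
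\end{lemma}
\begin{proof}
For fixed $C$ and $\psi$, the terms in (G1) are independent and have mean $0$. Each lies in an interval of length $1/p$. By Hoeffding's inequality the bound fails with probability at most $\exp(-2(\xi p/Q)^2|Z_\kappa|)$. There are at most $(e/(3\gamma))^{3\gamma|Z_\kappa|}\le\exp((\xi p/Q)^2|Z_\kappa|)$ sparse functions. As $|Z_\kappa|=(\ell R)^T$, a union bound gives (G1).

For (G2), fix $P$. With probability $1-o(1)$ we have $|P\cap Z_\kappa|\le2p|Z_\kappa|$, and only the sets $X\subseteq P\cap Z_\kappa$ matter. For each of them, the number of rows in question is binomial with mean $\mu=N_\kappa\Psi_\kappa(\phi_X)$. We need it to be at least $\mu/2-8p|Z_\kappa|$. This can fail only if $\mu>16p|Z_\kappa|$, and then it fails with probability at most $e^{-\mu/8}\le e^{-2p|Z_\kappa|}$. There are at most $2^{2p|Z_\kappa|}$ sets $X$, so a union bound gives (G2).
\end{proof}

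\begin{lemma}\label{lem:derand}
For large $T$ we can find in polynomial time an outcome of the sampling process in which
\begin{itemize}
\item[(a)] $(|P|/(p|Z|)-1)^2\le\xi^2$,
\item[(b)] $(|V|/N-1)^2\le\epsilon^2$,
\item[(c)] at most $\xi N$ rows are thin or spoiled, and
\item[(d)] the fraction of cells that are not good is at most $\xi p^R/Q$.
\end{itemize}
\end{lemma}
\begin{proof}
We show that each of the four quantities has expectation at most one tenth of its bound. For (a) the expectation is at most $1/(p|Z|)=o(1)$. For (d) we use Lemma~\ref{lem:good}.

For (b), two candidates are rows independently unless they mark a common point. So the variance of $|V|$ is at most $N(1+RMs)=N(1+RKp^{1-R})=o(1)\cdot N^2$.

For (c), condition on a candidate $v$ being a row. The number of other candidates with the same direction that share a point with $v$ does not depend on $T$. Each is kept with probability $s=o(1)$. Now consider a candidate with another direction that shares with $v$ a point not marked by $v$. It marks none of the points that $v$ marks, so it is a row with probability $sp^R$. There are at most $\ell R\cdot\ell M$ such candidates. Hence $v$ is spoiled with probability at most $\ell^2RKp+o(1)=\xi/100+o(1)$.

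Next let $z$ be marked by $v$. In each of the other $T-1$ directions, $M/T$ candidates mark $z$. At least one of them is a row with probability at least $K/T-(sM/T)^2=(1-o(1))K/T$. These events are independent, and for large $T$ their expected number is at least $(1+\epsilon/2)k$. By Chernoff's bound, $v$ is thin with probability at most $Re^{-\epsilon^2k/16}\le\xi/100$.

Divide each quantity by its bound and add the four results. The sum has expectation below $1$. After expanding the squares, it consists of polynomially many terms. Each term depends on a bounded number of the independent choices and on a bounded part of the instance, because $k$, $\epsilon$ and $T$ are constants. The method of conditional expectations thus finds an outcome with sum below $1$ in polynomial time.
\end{proof}

Fix such an outcome. It remains to show that \eqref{eq:base} survives the restriction to the alive points.

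\begin{lemma}\label{lem:transfer}
For a no-instance and every $X\subseteq Z$,
\[
\Psi(\phi_X)\ge\beta(1-\epsilon)-c\,(1-\avg\phi_X)-3\xi .
\]
\end{lemma}
\begin{proof}
Let $J(\phi)=\Psi(\phi)-c\avg\phi$. First suppose that $\phi$ takes only the values $0$ and $1$. Fixing all coordinates but one gives a copy of $\Theta$ in $Z$. Apply \eqref{eq:base} to the zeros of $\phi$ in each such copy, and average. This gives
\begin{equation}\label{eq:dense}
J(\phi)\ge\beta(1-\epsilon)-c .
\end{equation}
We turn $\phi_X$ into such a function one class at a time, and show that each step increases $J$ by at most $3\xi/Q$. Together with \eqref{eq:dense} this proves the lemma.

Let $\phi$ be the current function and $C$ the next class. We have $0\le\phi\le1/p$ everywhere and $\phi\le\nu$ on $C$. A candidate marks at most one point of $C$. So $J$ is an affine function of the values on $C$, and the coefficient of $\phi(z)$ is $F^\phi(z)/|Z|$. For $z\in C$ we replace $\phi(z)$ by $1$ if $F^\phi(z)<0$, and by $0$ otherwise. Since $-\phi F^\phi\le\nu\,(F^\phi)^-$ on $C$, this increases $J$ by at most
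\begin{equation}\label{eq:step}
\avg_{z\in Z}\mathbf 1_C(z)\,(\nu(z)-1)\,F^\phi(z)^- .
\end{equation}
We approximate $F^\phi$ in two steps. As $|\nu-1|\le1/p$ and $F\mapsto F^-$ is $1$-Lipschitz, an average error of $o(1)$ changes \eqref{eq:step} by $o(1)$.

\textbf{Passing to cells:} Fix $z$ and pick a random cell $\kappa$ that contains it. Its $T$ tests are independent. So $F^\phi_\kappa(z)+c$ is an average of $T$ independent terms in $[0,Rp^{-R}]$, one for each direction. The expectation of $|F^\phi_\kappa(z)-F^\phi(z)|$ is therefore at most $Rp^{-R}/\sqrt T=o(1)$.

\textbf{Passing to sparse functions:} Fix $\kappa$. Independently for each $z\in Z_\kappa$, let $\psi(z)=1/(\gamma p)$ with probability $\gamma p\,\phi(z)\le\gamma$, and $\psi(z)=0$ otherwise. Then $F^\psi_\kappa(z)$ has expectation $F^\phi_\kappa(z)$. Candidates through $z$ with different directions share no other point. So $F^\psi_\kappa(z)+c$ is an average of $T$ independent terms in $[0,R(\gamma p)^{-R}]$. Applying Markov's inequality to the number of non-zero values and to the error, we find a sparse $\psi_\kappa$ with
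\[
\avg_{z\in Z_\kappa}\big|F^{\psi_\kappa}_\kappa(z)-F^\phi_\kappa(z)\big|\le3R(\gamma p)^{-R}/\sqrt T=o(1).
\]

A uniform point of a uniform cell is a uniform point of $Z$. So up to $o(1)$, the expression \eqref{eq:step} equals the average over all $\kappa$ of the left side of (G1) for $\psi_\kappa$. This is at most $\xi/Q$ for a good cell and at most $1/p$ for any cell. By (d), \eqref{eq:step} is at most $2\xi/Q+o(1)\le3\xi/Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
Properties~\ref{rows:size} and~\ref{rows:clean} are (b) and (c). For Property~\ref{rows:sound}, let $|X|\le(1-4\epsilon)gN/K=(1-4\epsilon)gp|Z|/R$. By (a),
\[
1-\avg\phi_X\le\xi+(1-4\epsilon)g/R .
\]
Lemma~\ref{lem:transfer} now gives $\Psi(\phi_X)\ge3\epsilon\beta-4\xi$. We add up (G2) over the good cells and divide by $D^{T-1}$. Since $\Psi_\kappa(\phi_X)\le p^{-R}$, the other cells contribute at most $\xi$ to $\Psi(\phi_X)$ by (d). So the number of rows that mark no point of $X$ is at least
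\[
N\Big(\frac{3\epsilon\beta-5\xi}2-\frac{8DR}K\Big)\ \ge\ k^{-1+\epsilon}N,
\]
because $\beta\ge k^{-1+2\epsilon}$, $\xi=k^{-2}$ and $DR\le\polylog k$.
\end{proof}

\end{document}
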